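\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{The distribution of intersection sizes in large families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

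\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be independent uniformly random members of two families $\cA$ and $\cB$ of subsets of $[n]$. When $\card{\cA}\card{\cB} = 2^n$, the two sets may always be disjoint. Alon, Das, Glebov and Sudakov proved a conjecture of Alon and Frankl by showing that they are rarely disjoint once $\card{\cA}\card{\cB} = n^{\om(1)}2^n$. Hunter, Milojevi\'c, Sudakov and Tomon asked what happens for other intersection sizes.

We describe the entire distribution of $\card{A \cap B}$. If $\card{\cA}\card{\cB} \ge \binom nd 2^n$, where $d = \om(\log^3 n)$ and $d \le n/2$, then this distribution is within $o(1)$ in total variation of a mixture of translates of the symmetric binomial distribution with $\ceil{d(1-d/n)}$ trials, and the number of trials is asymptotically optimal. This gives a sharp bound on the density of pairs with intersection size in an arbitrary prescribed set. We also prove local versions that hold all the way down to the threshold $2^n$. In particular, the Alon--Frankl conjecture holds for every intersection size, and we find the exact limiting densities.
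\end{abstract}

\section{Introduction} \label{sec:intro}

Many of the central theorems of extremal set theory bound the size of a family whose members may only meet in prescribed ways. The two-family versions of these problems have a natural threshold. If $\cA$ consists of the subsets of some $I \subset [n]$, and $\cB$ of the subsets of its complement, then $\card{\cA}\card{\cB} = 2^n$ and all pairs in $\cA \times \cB$ have the same intersection size. Frankl and R\"odl~\cite{fr87} showed that no pair of families with just one intersection size has a larger product. For fixed $d$, Sgall~\cite{sga99} showed that allowing $d$ intersection sizes, or $d$ residue classes to a modulus greater than $d$, raises the bound only to $O(n^{d-1}2^n)$.

\subsection{Comparable pairs and equal intersections}

Above the threshold, one would like to know what proportion of the pairs can still meet in the prescribed way. For disjoint pairs this question goes back to Daykin and Erd\H{o}s (see~\cite{guy83}). Complementing the sets of $\cB$ turns disjoint pairs into pairs with $A \subset B$, so it is also a question about comparable pairs. Alon and Frankl~\cite{af85} proved that the proportion tends to zero for families of size $2^{(1/2+\delta)n}$, and conjectured that size $n^{\om(1)}2^{n/2}$ suffices. Their conjecture was settled by Alon, Das, Glebov and Sudakov~\cite{adgs15} in the following form.

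\begin{theorem} \label{thm:adgs}
If $\cA, \cB \subset 2^{[n]}$ and $\card{\cA}\card{\cB} = n^d 2^n$, then the proportion of disjoint pairs in $\cA \times \cB$ is at most $2^{-d/300}$.
\end{theorem}

Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst24} improved the bound to $(1+o(1))2^{-d}$ for fixed $d$. They then posed the corresponding problem for pairs with $\card{A \cap B} = \lambda$, observing that the methods for $\lambda = 0$ do not seem to apply. They proved that two families of size $m$ with a constant proportion of such pairs satisfy $m \le 2^{(1/2+o(1))n}$. Their proof uses approximate duality~\cite{blr14}, and through it the polynomial Freiman--Ruzsa theorem~\cite{ggmt25}.

Closely related work was motivated by communication complexity. Rao and Yehudayoff~\cite{ry22} considered independent uniform vectors from two subsets of $\{-1,1\}^n$ whose sizes have product at least $2^{(1+\delta)n}$. They showed that the inner product takes any given value with probability $O_\delta(n^{-1/2})$, and that the probabilities of the values $k$ and $k+4$ differ by $O_\delta(n^{-1})$.

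These results all concern the same object. Throughout the paper, $A \in \cA$ and $B \in \cB$ are independent and uniformly random, and we ask what the distribution of $\card{A \cap B}$ can look like. For $L \subset \Z$, the corresponding extremal quantity is
\[ \rho_L(n,t) = \max \left\{ \Pb(\card{A \cap B} \in L) : \cA, \cB \subset 2^{[n]}, \ \card{\cA}\card{\cB} \ge t 2^n \right\}. \]

\subsection{Our results}

Let $S_d$ be the number of heads in $d$ tosses of a fair coin. If $\cA = 2^{[n]}$ and $\cB = \binom{[n]}{d}$, then $\card{A \cap B}$ is distributed as $S_d$. When $d$ is linear in $n$ one can reduce the variance by a factor of $1-d/n$, at little cost in size, by keeping only the middle level of $\cA$. We therefore set
\[ D = D(n,d) = \ceil{d(1-d/n)}. \]
Our main theorem says that this binomial variable is an independent summand of $\card{A \cap B}$, up to a small error, for \emph{all} families that are as large.

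\begin{theorem} \label{thm:main}
Let $d = \om(\log^3 n)$ and $d \le n/2$. If $\cA, \cB \subset 2^{[n]}$ satisfy $\card{\cA}\card{\cB} \ge \binom nd 2^n$, then there is an integer-valued random variable $Z$, independent of $S_D$, such that
\[ \max_{L \subset \Z} \big| \Pb(\card{A \cap B} \in L) - \Pb(Z + S_D \in L) \big| = o(1). \]
\end{theorem}

A random shift is needed, since the families may be unions of parts with very different typical intersections. No symmetry or independence among the elements of $[n]$ is assumed. The theorem bounds $\rho_L$ for all sets $L$ at once, and a matching construction gives the following.

\begin{cor} \label{cor:large}
Let $d = \om(\log^3 n)$ and $d \le n/2$. Uniformly over all $L \subset \Z$,
\[ \rho_L\left(n, \tbinom nd\right) \le \max_{s \in \Z} \Pb(s + S_D \in L) + o(1). \]
If $d \le 0.49n$, then equality holds for every $L \subset [d/2, (n-d)/2]$.
\end{cor}

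We next consider the range of the Alon--Frankl conjecture, where $d$ is constant. Here the binomial summand appears much earlier than the example above suggests.

\begin{theorem} \label{thm:threshold}
Fix an integer $d \ge 1$. If $\cA, \cB \subset 2^{[n]}$ satisfy $\card{\cA}\card{\cB} = \om(n^{d-1}2^n)$, then there is an integer-valued random variable $Z$, independent of $S_d$, such that
\[ \Pb(\card{A \cap B} \in L) = \Pb(Z + S_d \in L) + o(1), \]
uniformly over all $L$ that are singletons or residue classes.
\end{theorem}

Thus no intersection size, even one depending on $n$, has probability above $2^{-d}\binom{d}{\floor{d/2}} + o(1)$. This is the constant in Erd\H{o}s's solution~\cite{erd45} of the Littlewood--Offord problem. It follows that if two families of size $m$ have a fixed proportion $c$ of pairs with the same intersection size, then $m \le n^{O(1/c^2)}2^{n/2}$, improving the bound $2^{(1/2+o(1))n}$ of~\cite{hmst24}. For fixed $L$ we obtain the exact limit.

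\begin{cor} \label{cor:threshold}
Fix an integer $d \ge 1$ and a set $L \subset \Z$ that is finite or periodic. If $t = \om(n^{d-1})$ and $t = o(n^d)$, then
\[ \lim_{n \to \infty} \rho_L(n,t) = \max_{s \ge 0} \; 2^{-d} \sum_{j \,:\, s + j \in L} \binom dj. \]
\end{cor}

For $L = \{\lambda\}$ the limit is $2^{-d}\binom{d}{j}$, where $j = \min\{\lambda, \floor{d/2}\}$. The corollary also gives a supersaturation form of Sgall's theorem. If such an $L$ contains no $d+1$ consecutive integers and $\card{\cA}\card{\cB} = \om(n^{d-1}2^n)$, then at least a $(2^{-d} - o(1))$-proportion of the pairs have intersection size outside $L$.

Finally, a local limit theorem covers the sizes between those of Theorems~\ref{thm:main} and~\ref{thm:threshold}.

\begin{theorem} \label{thm:local}
Let $d = \om(1)$ and $d \le n/2$. If $\card{\cA}\card{\cB} \ge \binom nd 2^n$, then there is an integer-valued random variable $Z$, independent of $S_D$, such that the difference $\Pb(\card{A \cap B} \in L) - \Pb(Z + S_D \in L)$ is $o(d^{-1/2})$ uniformly over singletons $L$, and $o(1)$ uniformly over residue classes $L$.
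\end{theorem}

\subsection{Notation and organisation}

We write $\bar p = 1-p$ and $H(p) = -p \ln p - \bar p \ln \bar p$, and $\KL$ denotes relative entropy with natural logarithms. Convolution of measures and functions on $\R$ is written as multiplication. The point mass at $a \in \R$ is $z^a$, so the law of $S_d$ is $\beta_d = ((1+z)/2)^d$. A \emph{$d$-binomial mixture} is a measure $\nu\beta_d$, where $\nu$ is a probability measure on $\Z$. Such measures form a convex set. We put $\nabla = z - 1$ and
\[ N_\tau = 1 + \tfrac{\tau}{2}(z - 2 + z^{-1}) = 1 + \tfrac{\tau}{2}z^{-1}\nabla^2, \]
the law of a lazy random step of variance $\tau$. The Fourier transform of $\mu$ is $\widehat\mu(\theta) = \int e^{\ii\theta a}\,d\mu(a)$, and $\norm{\mu}_1$ is its total mass in absolute value. Asymptotics are as $n \to \infty$, and the constants in $O(\cdot)$ are absolute in all proofs.

Section~\ref{sec:method} sets up the replacement argument common to all our results. In Section~\ref{sec:threshold} we prove Theorem~\ref{thm:threshold} and Corollary~\ref{cor:threshold}, and in Section~\ref{sec:large} we prove Theorems~\ref{thm:main} and~\ref{thm:local} and Corollary~\ref{cor:large}. Section~\ref{sec:conc} describes what remains open.

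\section{Exposing two sets in opposite orders} \label{sec:method}

The proof of Theorem~\ref{thm:adgs} in~\cite{adgs15} is guided by the idea that, in an extremal example, each element is fixed in one family and free in the other. Above the threshold, then, some elements should be undetermined in both families, and we would like these elements to contribute fresh randomness to $\card{A \cap B}$. To make sense of this for arbitrary families, we expose $A$ from left to right and $B$ from right to left. Conditioning in opposite orders is familiar from the Csisz\'ar sum identity~\cite{ck78}, and coordinate-by-coordinate exposure is also used in~\cite{ry22}. We combine it with Lindeberg's replacement method~\cite{lin22}.

Let $X, Y \in \{0,1\}^n$ be the indicator vectors of $A$ and $B$, and let $\Lambda$ be the law of $\card{A \cap B}$. The $i$th \emph{cut} is $C_i = (X_{<i}, Y_{>i})$. Given $C_i$, the bits $X_i$ and $Y_i$ are independent, with laws
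\[ p_i(x) = \Pb(X_i = x \mid X_{<i}) \quad \text{and} \quad q_i(y) = \Pb(Y_i = y \mid Y_{>i}). \]
Write $p_i = p_i(1)$ and $q_i = q_i(1)$, and define
\[ v_i = p_i \bar p_i q_i \bar q_i \le \frac{1}{16}, \qquad V = \sum_{i=1}^n v_i. \]
When working at a fixed cut we often drop the index $i$. The sizes of the families enter only through the identity
\begin{equation} \label{eqn:size}
\prod_{i=1}^n \frac{1}{2p_i(X_i)q_i(Y_i)} = \frac{\card{\cA}\card{\cB}}{2^n}.
\end{equation}

A \emph{system} is a sequence $\xi = (\xi_1, \hdots, \xi_n)$, where $\xi_i$ is a finitely supported probability measure on $[-2,2]$ determined by $(C_i, X_i, Y_i)$. At a given cut, $\xi_i^{xy}$ denotes its value when $(X_i,Y_i) = (x,y)$. Put $\Lambda(\xi) = \E[\xi_1 \cdots \xi_n]$. The \emph{standard} system $\xi_i^{xy} = z^{xy}$ has $\Lambda(\xi) = \Lambda$. The \emph{left} and \emph{right laws} of a system at a cut are
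\[ g_i^y = \E[\xi_1 \cdots \xi_{i-1} \mid C_i, Y_i = y] \quad \text{and} \quad f_i^x = \E[\xi_{i+1} \cdots \xi_n \mid C_i, X_i = x]. \]
For values of probability zero these may be any probability measures on $\Z$.

Given $(C_i, X_i, Y_i)$, the factors to the left of $i$ depend only on $Y_{<i}$, and those to the right only on $X_{>i}$. They are therefore conditionally independent, which is the reason for using opposite orders. Changing one factor at a time, we get for any two systems
\begin{equation} \label{eqn:telescope}
\Lambda(\xi) - \Lambda(\tilde\xi) = \sum_{i=1}^n \E[E_i], \qquad E_i = \sum_{x,y} p_i(x)q_i(y)\, g_i^y \big(\xi_i^{xy} - \tilde\xi_i^{xy}\big) f_i^x,
\end{equation}
where the left laws come from one of the two systems, of our choice, and the right laws from the other.

We measure the errors $E_i$ in one of the following seminorms, each of which comes with a \emph{budget} $h$:
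\begin{itemize}
\item $\norm{\mu} = |\widehat\mu(\theta)|$ for some $\theta \in [-\pi,\pi]$, with $h = 1$;
\item $\norm{\mu} = \norm{u\mu}_1$, where $u$ is the indicator function of $[0,1]$, with $h = 2\ln(4n+1)$.
\end{itemize}
Both are translation invariant. For measures on $\Z$ the second is just $\norm{\mu}_1$, so for such measures both are submultiplicative.

The left and right laws can be very complicated. The next lemma shows that the differences we need to control are nevertheless small in total.

\begin{lemma} \label{lem:energy}
For each of these seminorms and each system $\xi$, there are $a_i = a_i(C_i) \ge 0$ with $\sum_i \E a_i \le h$ and the following properties at every cut. If, for some $x$ and some $\tau \le 1/2$, we have $\xi_i^{xy} = z^{c_y}N_\tau$ for $y = 0,1$, then
\begin{enumerate}[(i)]
\item $p(x)\, q\bar q\, \norm{z^{c_1}g^1 - z^{c_0}g^0}^2 \le 2a_i$, and
\item $p(x)\, \tau \sum_y q(y)\norm{\nabla g^y}^2 \le 4a_i$.
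\end{enumerate}
If $\xi_i^{xy} = z^{xy}N_\tau$ for all $x$ and $y$, with $\tau \le 1/2$, then
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $v\norm{\nabla g^y}^2 \le 4a_i$ for $y = 0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_i = \E[\xi_1 \cdots \xi_i \mid X_{\le i}, Y_{>i}]$, so that $G_0 = 1$ and $G_{i-1} = g_i^{Y_i}$. Given $(X,Y)$, let $\zeta_i$ have law $\xi_i$. Then $G_i = \E[z^{\zeta_i}G_{i-1} \mid C_i, X_i]$. Define
\[ a_i = \E\left[ \norm{z^{\zeta_i}G_{i-1} - G_i}^2 \mid C_i \right]. \]
For the first seminorm $\E a_i = \E|\widehat G_{i-1}(\theta)|^2 - \E|\widehat G_i(\theta)|^2$, and these differences sum to at most $1$. For the second, write $\mathrm{Ent}$ for differential entropy. The entropy of a mixture exceeds the average entropy of its components by their average relative entropy to the mixture. By translation invariance and Pinsker's inequality,
\[ \E\,\mathrm{Ent}(uG_i) - \E\,\mathrm{Ent}(uG_{i-1}) = \E\,\KL\big(uz^{\zeta_i}G_{i-1} \,\big\|\, uG_i\big) \ge \tfrac12 \E a_i. \]
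Since $\mathrm{Ent}(u) = 0$ and $uG_n$ is supported on an interval of length $4n+1$, we again have $\sum_i \E a_i \le h$.

Now fix a cut and a value $x$ as in the statement, and let $G$ be the corresponding value of $G_i$. Keeping two of the three atoms of $N_\tau$ gives
\[ a_i \ge p(x) \sum_y q(y) \left( \tfrac12 \norm{z^{c_y}g^y - G}^2 + \tfrac{\tau}{2}\norm{z^{c_y+1}g^y - G}^2 \right). \]
We use the triangle inequality together with
\begin{equation} \label{eqn:cs}
r\bar r(\alpha_0 + \alpha_1)^2 \le \bar r\alpha_0^2 + r\alpha_1^2 \qquad (0 \le r \le 1).
\end{equation}
Taking $r = q$ gives (i), and taking $r = 1/2$ gives (ii). For (iii), note that $\nabla g^1 = (zg^1 - g^0) - (g^1 - g^0)$ and $\nabla g^0 = (zg^1 - g^0) - z(g^1 - g^0)$. Hence $\norm{\nabla g^y} \le \norm{g^1 - g^0} + \norm{zg^1 - g^0}$, and we apply~\eqref{eqn:cs} with $r = p$, followed by (i) for both values of $x$.
\end{proof}

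Reversing the order of $[n]$ and exchanging $X$ and $Y$ gives the \emph{mirror image} of the lemma, which controls the right laws by numbers $b_i$ with $\sum_i \E b_i \le h$. Even when $a_i$ and $b_i$ come from different systems, we have
\begin{equation} \label{eqn:budget}
\sum_{i=1}^n \E\sqrt{a_ib_i} \le h.
\end{equation}

As a first application, we show that a little noise can be added to $\card{A \cap B}$ almost without changing its law. For $0 \le \kappa \le 1$, the \emph{$\kappa$-noisy} system is $z^{xy}N_{\kappa v_i}$, and we denote its law by $\Lambda_\kappa$.

\begin{prop} \label{prop:noise}
In each of the seminorms, $\norm{\Lambda - \Lambda_\kappa} \le 2\kappa h$.
\end{prop}

\begin{proof}
The standard and noisy factors differ by $\frac{\kappa v}{2}z^{xy-1}\nabla^2$, and all the measures involved are supported on $\Z$. By Lemma~\ref{lem:energy}(iii) and its mirror image,
\[ \norm{E_i} \le \frac{\kappa v}{2} \max_y \norm{\nabla g^y} \max_x \norm{\nabla f^x} \le 2\kappa\sqrt{a_ib_i}. \]
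Now apply~\eqref{eqn:telescope} and~\eqref{eqn:budget}.
\end{proof}

We end this section with some standard facts about lazy random walks.

\begin{lemma} \label{lem:walk}
Let $R = \prod_i N_{\tau_i}$, where $0 \le \tau_i \le 1/16$, and let $\tau = \sum_i \tau_i$. Then $0 \le \widehat R(\theta) \le e^{-\tau\theta^2/5}$ for $|\theta| \le \pi$, and $\norm{\nabla R}_1 = O(\tau^{-1/2})$. If $D \to \infty$ and $\tau = (1+o(1))D/4$, then $\norm{R - z^{-\floor{D/2}}\beta_D}_1 = o(1)$.
\end{lemma}

\begin{proof}
We have $\widehat R(\theta) = \prod_i (1 - \tau_i(1-\cos\theta))$, which gives the first claim. By Fourier inversion, every atom of $R$ has mass $O(\tau^{-1/2})$. As a convolution of symmetric unimodal laws, $R$ is unimodal, so $\norm{\nabla R}_1$ is twice its largest atom. Finally, $\widehat R(\theta) = \exp(-\tau\theta^2/2 + O(\tau\theta^4))$, so Fourier inversion shows that $R$ agrees pointwise with the centred normal density of variance $D/4$ up to $o(D^{-1/2})$. The same holds for $z^{-\floor{D/2}}\beta_D$, and the tails of both laws are controlled by Chebyshev's inequality.
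\end{proof}

\section{Families near the threshold} \label{sec:threshold}

To motivate the proof of Theorem~\ref{thm:threshold}, consider the following version of the construction of Alon and Frankl~\cite{af85}. Fix $I \subset [n]$, let $\cA$ consist of the sets with exactly $d_1$ elements outside $I$, and let $\cB$ consist of the sets with exactly $d_2$ elements inside $I$. Then $\card{A \cap B}$ is distributed as $S_{d_1+d_2}$. Each coin toss arises at an element where one set does something very unlikely, while the other set contains the element with probability one half. We shall find such elements in arbitrary families.

Fix $0 < \eta < 1/4$, and put $p^* = \min\{p, \bar p\}$ and $q^* = \min\{q, \bar q\}$. A cut has \emph{type $X$} if $0 < p^* \le \eta$ and $q^* \ge 1/2 - \eta$, and \emph{type $Y$} if $0 < q^* \le \eta$ and $p^* \ge 1/2 - \eta$. No cut has both types. We call $i$ a \emph{collision} if $C_i$ has type $X$ and $X_i$ takes its less likely value, or $C_i$ has type $Y$ and $Y_i$ takes its less likely value.

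\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We work with the seminorm $\norm{\mu} = |\widehat\mu(\theta)|$, and all our bounds are uniform in $\theta$. The mass of a singleton or a residue class is an average of values of the Fourier transform multiplied by numbers of modulus one. It therefore suffices to find a $d$-binomial mixture $T$ with $\sup_\theta |\widehat\Lambda(\theta) - \widehat T(\theta)| = o(1)$.

Start with the $\eta$-noisy system $\xi$, for which $\norm{\Lambda - \Lambda(\xi)} \le 2\eta$ by Proposition~\ref{prop:noise}. At a cut of type $X$, let $x_0$ and $x_1$ be the more and the less likely value of $X_i$. In the identity $xy = x_0y + (x-x_0)y$ we replace the last $y$ by an independent copy. That is, we define
\[ \tilde\xi_i^{xy} = z^{x_0y}\big(\bar q + qz^{x-x_0}\big)N_{\eta v} \]
at cuts of type $X$, and $\tilde\xi_i = \xi_i$ at all other cuts.

Apply~\eqref{eqn:telescope} with the left laws of $\tilde\xi$ and the right laws of $\xi$. Only cuts of type $X$ contribute, and only through $x = x_1$. With $e = x_1 - x_0 = \pm 1$ we have $z^{ey} - \bar q - qz^e = (y-q)(z^e - 1)$, and so
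\[ E_i = p^* q\bar q\, N_{\eta v} \big(z^{x_0}g^1 - g^0\big)(z^e - 1)f^{x_1}. \]
Since $\tilde\xi_i^{x_0y} = z^{x_0y}N_{\eta v}$, Lemma~\ref{lem:energy}(i) gives $q\bar q\norm{z^{x_0}g^1 - g^0}^2 \le 4a_i$. The mirror image of (iii) gives $p^*q\bar q\norm{\nabla f^{x_1}}^2 \le 8b_i$. Hence $\norm{E_i} = O(\sqrt{\eta a_ib_i})$, and by~\eqref{eqn:budget} we have $\norm{\Lambda(\xi) - \Lambda(\tilde\xi)} = O(\sqrt\eta)$.

At cuts of type $Y$ the factors of $\tilde\xi$ are still $z^{xy}N_{\eta v}$. We may therefore make the mirror-image replacement there, and bound the error by the mirror image of the same argument. Calling the resulting system $\xi^*$, we have
\begin{equation} \label{eqn:star}
\sup_\theta \big| \widehat\Lambda(\theta) - \widehat{\Lambda(\xi^*)}(\theta) \big| = O(\sqrt\eta).
\end{equation}

Given $(X,Y)$, the measure $\nu = \xi_1^* \cdots \xi_n^*$ is an integer translate of the product of $R = \prod_i N_{\eta v_i}$ with one Bernoulli law for each collision. The parameters of these Bernoulli laws are within $\eta$ of $1/2$. Thus, if there are at least $d$ collisions, $\nu$ is within $2d\eta$ of a $d$-binomial mixture in the norm $\norm{\cdot}_1$. If instead $V > \eta^{-3}$, then Lemma~\ref{lem:walk} gives
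\[ \norm{\nu - \nu\beta_d}_1 \le d\norm{\nabla R}_1 = O\big(d(\eta V)^{-1/2}\big) = O(d\eta), \]
so again $\nu$ is close to a $d$-binomial mixture. The following lemma, proved below, shows that one of these two cases nearly always occurs.

\begin{lemma} \label{lem:collisions}
Fix $d$, $\eta$ and $M$. If $\card{\cA}\card{\cB} = \om(n^{d-1}2^n)$, then the probability that $V \le M$ and there are fewer than $d$ collisions is $o(1)$.
\end{lemma}

Averaging over $(X,Y)$, we find a $d$-binomial mixture $T$ with $\norm{\Lambda(\xi^*) - T}_1 = O(d\eta) + o(1)$. Combining this with~\eqref{eqn:star}, and letting $\eta$ tend to zero sufficiently slowly, proves the theorem.
\end{proof}

The two exposure processes run in opposite directions, so there is no single martingale with which to prove the lemma. Taking a square root lets us use two.

\begin{proof}[Proof of Lemma~\ref{lem:collisions}]
We first claim that any positive functions $w_i = w_i(C_i, X_i, Y_i)$ satisfy
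\begin{equation} \label{eqn:twoway}
\E \prod_{i=1}^n \left( \frac{w_i}{\E[w_i \mid C_i]} \right)^{1/2} \le 1.
\end{equation}
Put $w_i' = \E[w_i \mid C_i, X_i]$. For fixed $Y$, the product $\prod_i w_i'/\E[w_i \mid C_i]$ has mean $1$, as we see by averaging over $X_n, X_{n-1}, \hdots, X_1$ in turn. For fixed $X$, the product $\prod_i w_i/w_i'$ has mean $1$, by averaging over $Y_1, Y_2, \hdots, Y_n$ in turn. The Cauchy--Schwarz inequality gives~\eqref{eqn:twoway}.

Let $w_i = 1$ if $i$ is a collision, and $w_i = (2p_i(X_i)q_i(Y_i))^{-1/2}$ otherwise. We show that $\E[w_i \mid C_i] \le e^{cv_i}$ for some $c = c(\eta)$. At a cut of type $X$,
\[ \E[w_i \mid C_i] = \sqrt{1-p^*} \cdot \frac{\sqrt q + \sqrt{\bar q}}{\sqrt2} + p^* \le 1 + p^* \le 1 + 8v_i, \]
and type $Y$ is symmetric. At any other cut,
\[ \E[w_i \mid C_i] = \frac{(\sqrt p + \sqrt{\bar p})(\sqrt q + \sqrt{\bar q})}{\sqrt2} \le \sqrt2. \]
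This is at most $1$ if $p^* = 0$ or $q^* = 0$. If $0 < p^* \le \eta'$, where $\eta' \le \eta$, then $q^* < 1/2 - \eta$, so it is again at most $1$ provided $\eta'$ is small enough in terms of $\eta$. The same holds if $0 < q^* \le \eta'$. In the remaining case $v_i \ge (\eta')^2/4$, and a large enough $c$ works.

Now fix $0 < \eps < 1/2$. With probability at least $1 - 2\eps$, all of the numbers $p_i(X_i)$ and $q_i(Y_i)$ are at least $\eps/n$. Let $\Omega$ be the event that this holds, that $V \le M$, and that there are fewer than $d$ collisions. On $\Omega$ each collision has $2p_i(X_i)q_i(Y_i) \ge \eps/(2n)$, so~\eqref{eqn:size} gives
\[ \prod_i w_i^2 \ge \frac{\card{\cA}\card{\cB}}{2^n}\left(\frac{\eps}{2n}\right)^{d-1} = \om(1), \qquad \text{while} \qquad \prod_i \E[w_i \mid C_i] \le e^{cM}. \]
By~\eqref{eqn:twoway} and Markov's inequality, $\Pb(\Omega) = o(1)$. As $\eps$ was arbitrary, the lemma follows.
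\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For the lower bound, fix $s \ge 0$. Let $\cA$ consist of all sets containing $[s]$, and $\cB$ of all $(s+d)$-sets containing $[s]$. Then $\card{A \cap B}$ is distributed as $s + S_d$, and $\card{\cA}\card{\cB} = 2^{n-s}\binom{n-s}{d} \ge t2^n$ for large $n$.

For the upper bound, Theorem~\ref{thm:threshold} gives
\[ \Pb(\card{A \cap B} \in L) = \sum_{s \in \Z} \Pb(Z = s)\,\Pb(s + S_d \in L) + o(1). \]
If $L$ is periodic, each negative shift has the same effect as some non-negative one. If $L$ is finite, only boundedly many shifts contribute. Since $\card{A \cap B}$ is never negative, each $s < 0$ has $\Pb(Z = s) \le 2^d\,\Pb(Z + S_d = s) = o(1)$, and so the negative shifts can be ignored.
\end{proof}

\section{Larger families} \label{sec:large}

When $d$ is large, there may be many elements at which neither set is nearly determined, and we need a different replacement. Write
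\[ X_iY_i = (q_iX_i + p_iY_i - p_iq_i) + (X_i - p_i)(Y_i - q_i). \]
Given the cut, the last term has mean zero and variance $v_i$. We shall show that it can be replaced by an independent lazy step of the same variance. Accordingly, define
\[ W = \sum_{i=1}^n (q_iX_i + p_iY_i - p_iq_i) \quad \text{and} \quad \Lambda' = \E\Big[ z^W \prod_{i=1}^n N_{v_i} \Big]. \]
As $W$ need not be an integer, we compare $\Lambda$ and $\Lambda'$ after smoothing. Fix a probability density $K$ on $\R$ whose Fourier transform is smooth and supported in $[-1,1]$, and let $K_\sigma(a) = K(a/\sigma)/\sigma$.

\begin{prop} \label{prop:gauss}
For $|\theta| \le \pi$ we have $|\widehat\Lambda(\theta) - \widehat{\Lambda'}(\theta)| = O(|\theta|)$. For $\sigma \ge 1$ we have $\norm{K_\sigma(\Lambda - \Lambda')}_1 = O(h/\sigma)$, where $h = 2\ln(4n+1)$.
\end{prop}

This holds for families of any size. The size is used to bound the total variance $V$ from below.

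\begin{lemma} \label{lem:variance}
Let $0 < \eps < 1$, let $d \le n/2$ be sufficiently large in terms of $\eps$, and put $V_* = d(1-d/n)/4$. If $\card{\cA}\card{\cB} \ge \binom nd 2^n$, then $\Pb(V \le (1-\eps)V_*) \le e^{-\eps^2d/128}$.
\end{lemma}

We first deduce the theorems and the corollary, and then prove these two statements.

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:local}}

Suppose $d \to \infty$. The same binomial mixture serves for both theorems. By Lemma~\ref{lem:variance}, with probability $1 - o(1)$ we have $V \ge (1-o(1))D/4$. When this holds, choose a set $J = J(X,Y) \subset [n]$ with $\sum_{i \in J} v_i = (1+o(1))D/4$, which is possible since $v_i \le 1/16$. Otherwise let $J = [n]$. Define
\[ \Lambda'' = \E\Big[ z^{\floor{W}} \prod_{i=1}^n N_{v_i} \Big] \quad \text{and} \quad T = \beta_D\, \E\Big[ z^{\floor{W} - \floor{D/2}} \prod_{i \notin J} N_{v_i} \Big]. \]
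Then $T$ is a $D$-binomial mixture, and $\norm{\Lambda'' - T}_1 = o(1)$ by Lemma~\ref{lem:walk}. Rounding $W$ changes the Fourier transform of $\Lambda'$ by at most $|\theta|$, and changes $K_\sigma\Lambda'$ by $O(1/\sigma)$ in the norm $\norm{\cdot}_1$. Proposition~\ref{prop:gauss} therefore gives
\begin{equation} \label{eqn:close}
|\widehat\Lambda(\theta) - \widehat T(\theta)| \le O(|\theta|) + o(1) \quad \text{and} \quad \norm{K_\sigma(\Lambda - T)}_1 \le O(h/\sigma) + o(1),
\end{equation}
uniformly in $|\theta| \le \pi$ and $\sigma \ge 1$. Since $V_* \ge d/8$, Lemma~\ref{lem:variance} with $\eps = 1/2$ also gives
\begin{equation} \label{eqn:crude}
\Pb(V \le d/16) \le e^{-d/512}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to remove the smoothing from~\eqref{eqn:close}. For $a \ge 0$ we have $(z^a - 1)u = \nabla \mathbf{1}_{[0,a]}$. Hence every finitely supported signed measure $\mu$ on $\Z$ satisfies
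\begin{equation} \label{eqn:shift}
\norm{(z^a - 1)u\mu}_1 \le |a|\,\norm{\nabla\mu}_1 \qquad \text{for all } a \in \R.
\end{equation}
Averaging over $a$ with density $K_\sigma$, we obtain
\[ \norm{\mu}_1 = \norm{u\mu}_1 \le \norm{K_\sigma\mu}_1 + O(\sigma)\norm{\nabla\mu}_1. \]
We apply this to $\mu = \Lambda_\kappa - T$. Lemma~\ref{lem:walk} and~\eqref{eqn:crude} give $\norm{\nabla\Lambda_\kappa}_1 = O((\kappa d)^{-1/2})$, and $\norm{\nabla T}_1 \le \norm{\nabla\beta_D}_1 = O(d^{-1/2})$. Also $\norm{\Lambda - \Lambda_\kappa}_1 \le 2\kappa h$ by Proposition~\ref{prop:noise}. Together with~\eqref{eqn:close}, this yields
\[ \norm{\Lambda - T}_1 \le O\left( \kappa h + \frac h\sigma + \frac{\sigma}{\sqrt{\kappa d}} \right) + o(1). \]
Let $\eta = (h^3/d)^{1/5}$, which tends to zero because $d = \om(\log^3 n)$. With $\kappa = \eta/h$ and $\sigma = h/\eta$, all three terms in the bracket equal $\eta$. Hence $\norm{\Lambda - T}_1 = o(1)$, as required.
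\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $d^{-1/2} \le |\theta| \le \pi$, apply Proposition~\ref{prop:noise} in the Fourier seminorm with $\kappa = (d\theta^2)^{-3/4}$. By Lemma~\ref{lem:walk} and~\eqref{eqn:crude},
\[ |\widehat\Lambda(\theta)| \le 2\kappa + e^{-\kappa d\theta^2/80} + e^{-d/512} = O\big((d\theta^2)^{-3/4}\big). \]
The same bound holds for $|\widehat T(\theta)|$, which is at most $|\cos(\theta/2)|^D$. Fix $M \ge 1$. Using these bounds for $|\theta| \ge Md^{-1/2}$, and~\eqref{eqn:close} for smaller $\theta$, we get
\[ \sup_\theta |\widehat\Lambda - \widehat T| \le O(M^{-3/2}) + o(1) \quad \text{and} \quad \sqrt d \int_{-\pi}^{\pi} |\widehat\Lambda - \widehat T| \le O(M^{-1/2}) + o(1). \]
As $M$ is arbitrary, both quantities tend to zero. The first gives the claim for residue classes, and the second gives the claim for singletons.
\end{proof}

We now show that the number of trials $D$ is asymptotically best possible.

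\begin{proof}[Proof of Corollary~\ref{cor:large}]
The upper bound follows from Theorem~\ref{thm:main} by conditioning on $Z$. Suppose $d \le 0.49n$ and $L \subset [d/2, (n-d)/2]$, and let $s$ maximise $\Pb(s + S_D \in L)$. By unimodality, we may assume that $s + D/2$ is within distance $1$ of this interval.

Let $d' = d + \ceil{C\ln n}$ for a large constant $C$, and note that $d' - d = o(\sqrt d)$. For $0 \le k \le n$, put $d_1 = \floor{d'k/n}$ and $d_2 = d' - d_1$, and define
\begin{align*}
\cA &= \{ A : \card{A \cap [k]} = \floor{k/2}, \ \card{A \setminus [k]} = \floor{(n-k)/2} \}, \\
\cB &= \{ B : \card{[k] \setminus B} = d_1, \ \card{B \setminus [k]} = d_2 \}.
\end{align*}
Stirling's formula gives $\card{\cA}\card{\cB} \ge n^{-O(1)}\binom{n}{d'}2^n$. Since $\binom{n}{d'} \ge 1.01^{d'-d}\binom nd$, the product is at least $\binom nd 2^n$ when $C$ is large enough.

For these families $\card{A \cap B}$ is a sum of two independent hypergeometric variables. Its variance is $d'(1-d'/n)/4 + O(1) = (1+o(1))D/4$, and its mean is $d'/2 + k(1/2 - d'/n) + O(1)$. We can therefore choose $k$ to make the mean $s + D/2 + o(\sqrt d)$. Hypergeometric variables are distributed as sums of independent Bernoulli variables, and such sums obey the local central limit theorem whenever their variance tends to infinity (see~\cite{pit97}). It follows that $\card{A \cap B}$ and $s + S_D$ are at total variation distance $o(1)$.
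\end{proof}

\subsection{The proof of Proposition~\ref{prop:gauss}}

We expand the error at each cut into four terms. Each has a factor controlled by the left budget and a factor controlled by the right budget, and one further power of the frequency is left over.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We have $\Lambda' = \Lambda(\tilde\xi)$ for the system $\tilde\xi_i^{xy} = z^{qx+py-pq}N_v$. Apply~\eqref{eqn:telescope} with the left laws of $\tilde\xi$ and the right laws of the standard system. Fix a cut. If $v = 0$ then $E_i = 0$, so assume $v > 0$. Write
\[ z^{qx}f^x = \phi_0 + (x-p)\phi_1 \quad \text{and} \quad z^{py}g^y = \gamma_0 + (y-q)\gamma_1, \]
where
\[ \phi_0 = \bar pf^0 + pz^qf^1, \quad \phi_1 = z^qf^1 - f^0, \quad \gamma_0 = \bar qg^0 + qz^pg^1, \quad \gamma_1 = z^pg^1 - g^0. \]
Let $U = X_i - p$ and $U' = Y_i - q$. Taking expectations given the cut, we have
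\begin{equation} \label{eqn:four}
E_i = z^{-pq} \sum_{j,k \in \{0,1\}} m_{jk}\,\phi_j\gamma_k, \qquad m_{jk} = \E\big[ U^j (U')^k (z^{UU'} - N_v) \big].
\end{equation}

Put $\phi_j^\sharp = \nabla^{1-j}\phi_j$ and $\gamma_k^\sharp = \nabla^{1-k}\gamma_k$. We claim that, in each of the seminorms,
\begin{equation} \label{eqn:sharp}
v\norm{\gamma_k^\sharp}^2 = O(a_i) \quad \text{and} \quad v\norm{\phi_j^\sharp}^2 = O(b_i).
\end{equation}
The bounds for $\gamma_1^\sharp$ and $\gamma_0^\sharp$ follow from parts (i) and (ii) of Lemma~\ref{lem:energy}, applied with $\tau = v$ and a value $x$ with $p(x) \ge 1/2$. The mirror image of (iii) gives $v\norm{\nabla f^x}^2 \le 4b_i$, which bounds $\phi_0^\sharp$. For $\phi_1^\sharp$, choose $y$ with $q(y) \ge 1/2$ and write
\[ \phi_1 = (z^yf^1 - f^0) + z^y(z^{q-y} - 1)f^1. \]
The first term is controlled by the mirror image of (i). The second has seminorm at most $\norm{\nabla f^1}$. For the Fourier seminorm this holds because $|q-y| \le 1$ and $|\theta| \le \pi$. For the other it follows from~\eqref{eqn:shift}, as $f^1$ is supported on $\Z$. This proves~\eqref{eqn:sharp}.

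The variables $U$ and $U'$ are independent, centred and bounded by $1$, and $\E(UU')^2 = v$. Hence
\begin{align*}
\widehat m_{11}(\theta) &= \E\big[ UU'(e^{\ii\theta UU'} - 1) \big], \\
\widehat m_{10}(\theta) &= \E\big[ U(e^{\ii\theta UU'} - 1 - \ii\theta UU') \big], \\
\widehat m_{00}(\theta) &= \E\big[ e^{\ii\theta UU'} - 1 - \ii\theta UU' + \tfrac12(\theta UU')^2 \big] + v\big(1 - \cos\theta - \tfrac12\theta^2\big),
\end{align*}
and $m_{01}$ is symmetric to $m_{10}$. These functions are entire, and $\widehat m_{jk}(\theta) = O(v|\theta|^{3-j-k})$ for complex $|\theta| \le \pi$. Consequently
\[ r_{jk}(\theta) = \frac{\widehat m_{jk}(\theta)}{v\,(e^{\ii\theta} - 1)^{2-j-k}} \]
is holomorphic and $O(|\theta|)$ on this disc. For real $|\theta| \le \pi$, equation~\eqref{eqn:four} becomes
\begin{equation} \label{eqn:fourier}
\widehat E_i(\theta) = e^{-\ii\theta pq}\, v \sum_{j,k} r_{jk}(\theta)\, \widehat{\phi_j^\sharp}(\theta)\, \widehat{\gamma_k^\sharp}(\theta).
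\end{equation}
By~\eqref{eqn:sharp} in the Fourier seminorm, $|\widehat E_i(\theta)| = O(|\theta|\sqrt{a_ib_i})$. The first assertion now follows from~\eqref{eqn:budget}.

For the second, note that $\widehat u(\theta) = (e^{\ii\theta} - 1)/(\ii\theta)$ has no zeros in the disc. By Cauchy's estimates, the function $r_{jk}/\widehat u^2$, which vanishes at $0$, has first and second derivatives $O(1)$ on $[-1,1]$. Let $\psi_{jk}$ be the function with Fourier transform $\widehat K(\sigma\theta)r_{jk}(\theta)/\widehat u(\theta)^2$. Replacing $\theta$ by $\theta/\sigma$ does not change the $L^1$-norm of the inverse transform, and it produces a function supported in $[-1,1]$ which is $O(1/\sigma)$ together with its first two derivatives. The inverse transform of such a function is $O(\sigma^{-1}(1+a^2)^{-1})$ at $a$. Thus $\norm{\psi_{jk}}_1 = O(1/\sigma)$. By~\eqref{eqn:fourier},
\[ K_\sigma E_i = z^{-pq}\, v \sum_{j,k} \psi_{jk}\,(u\phi_j^\sharp)(u\gamma_k^\sharp). \]
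Using~\eqref{eqn:sharp} in the second seminorm, we get $\norm{K_\sigma E_i}_1 = O(\sqrt{a_ib_i}/\sigma)$, and~\eqref{eqn:budget} completes the proof.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:variance}}

We must find the least variance $v$ with which two bits can carry a given total entropy. Define $\Gamma$ on $[0,1]$ by $\Gamma(4p\bar p) = H(p)$. The Taylor series of $H$ about $1/2$ gives
\[ \Gamma(r) = \ln 2 - \sum_{j \ge 1} \frac{(1-r)^j}{2j(2j-1)}, \qquad \Gamma'(r) = \sum_{j \ge 0} \frac{(1-r)^j}{2(2j+1)}. \]
So $\Gamma$ is concave and $\Gamma' \ge 1/2$. The coefficients in the second series decrease, so the expansion of $r\Gamma'(r)$ in powers of $1-r$ has negative coefficients apart from the constant term. Thus $r\Gamma'(r)$ is increasing, which means that $\Gamma(e^{-a})$ is convex in $a \ge 0$. It follows that $\Gamma(r) + \Gamma(r') \le \Gamma(1) + \Gamma(rr')$, that is,
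\begin{equation} \label{eqn:twobits}
H(p) + H(q) - \ln 2 \le \Gamma(16p\bar pq\bar q).
\end{equation}
Equality holds when one of the bits is fair, as it is in the extremal construction.

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Suppose the event $V \le (1-\eps)V_*$ has probability $e^{-\Delta}$ with $\Delta \le \eps^2d/128$. Let $P$ be the law of $(X,Y)$ conditioned on this event, so that $\KL(P \| \Pb) = \Delta$. Put
\[ p_i' = P(X_i = 1 \mid C_i), \quad q_i' = P(Y_i = 1 \mid C_i), \quad \delta_i = \KL(p_i' \| p_i) + \KL(q_i' \| q_i), \]
where we identify a Bernoulli law with its parameter. Let $v_i' = p_i'(1-p_i')q_i'(1-q_i')$ and $V' = \sum_i \E_P v_i'$.

By convexity, $\E_P \KL(p_i' \| p_i)$ can only increase if in the definition of $p_i'$ we condition on all of $Y$ as well. By the chain rule, these larger quantities sum to at most $\Delta$. The same applies to the $q_i'$, so $\sum_i \E_P\delta_i \le 2\Delta$. Now take logarithms in~\eqref{eqn:size} and average with respect to $P$. By~\eqref{eqn:twobits} and Jensen's inequality,
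\begin{equation} \label{eqn:entropy}
\ln\binom nd \le \sum_i \E_P\big[ H(p_i') + H(q_i') - \ln 2 + \delta_i \big] \le n\Gamma(16V'/n) + 2\Delta.
\end{equation}

Next we compare $v_i'$ with $v_i$. If $p = \sin^2\alpha$ and $p' = \sin^2\alpha'$ with $\alpha, \alpha' \in [0,\pi/2]$, then
\[ \Big(\sqrt{p'(1-p')} - \sqrt{p(1-p)}\Big)^2 \le \sin^2(\alpha - \alpha') \le -2\ln\cos(\alpha - \alpha') \le \KL(p' \| p). \]
The last step is Jensen's inequality, as $\cos(\alpha - \alpha') = \sqrt{pp'} + \sqrt{(1-p)(1-p')}$. Since the standard deviation of a bit is at most $1/2$, this gives $(\sqrt{v_i'} - \sqrt{v_i})^2 \le \delta_i/2$. By the triangle inequality in $L^2$, and since $\Delta \le \eps^2V_*/16$,
\[ \sqrt{V'} \le \sqrt{\E_PV} + \sqrt\Delta \le (1 - \eps/4)\sqrt{V_*}. \]
In particular $V' \le (1-\eps/4)V_*$. As $\Gamma(16V_*/n) = H(d/n)$ and $\Gamma' \ge 1/2$, we obtain
\[ n\Gamma(16V'/n) \le nH(d/n) - 2\eps V_* \le nH(d/n) - \eps d/4. \]
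Substituting this and the standard estimate $\ln\binom nd \ge nH(d/n) - \frac12\ln(8d)$ into~\eqref{eqn:entropy} gives $\eps d/4 \le \eps^2d/64 + \frac12\ln(8d)$, which is false for large $d$.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

We have shown that the scarcity of comparable pairs in large families is one instance of a general phenomenon: size alone forces $\card{A \cap B}$ to have an approximate binomial summand. Propositions~\ref{prop:noise} and~\ref{prop:gauss} use nothing about $A$ and $B$ beyond their independence, so they apply to non-uniform distributions as well. Several natural questions are not settled by our results.

\subsection*{Arbitrary sets of intersection sizes}

When $d = O(\log^3 n)$ we have proved only local statements. The obstacle is the budget $h = 2\ln(4n+1)$, which reflects the amount of information that the value of $\card{A \cap B}$ can carry.

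\begin{question}
Does the conclusion of Theorem~\ref{thm:threshold} hold uniformly over all $L \subset \Z$?
\end{question}

The first case would say that if $\card{\cA}\card{\cB} = \om(2^n)$ and $L$ contains no two consecutive integers, then $\Pb(\card{A \cap B} \in L) \le 1/2 + o(1)$.

\subsection*{The critical windows}

Corollary~\ref{cor:threshold} shows that, for $t$ polynomial in $n$, the limiting density can only change while $t = \Theta(n^d)$ for an integer $d$. We do not know how it changes within these windows. Similarly, Corollary~\ref{cor:large} gives only an upper bound when $L$ extends beyond $[d/2, (n-d)/2]$.

\subsection*{A single family}

Our upper bounds apply to one family $\cF$ of size $m$ by taking $\cA = \cB = \cF$. However, the union of two extremal families of equal size is only guaranteed half of the two-family density, as pairs within each part need not contribute. It would be interesting to find the asymptotically largest proportion of pairs with a common intersection size in a single family, for every $m$.

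\end{document}
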